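# The Laplacian spectral recursion by simultaneous triangularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Duval's theorem that shifted relative simplicial pairs satisfy the Laplacian spectral recursion. The Laplacian is a sum of idempotents, one for each vertex. For a shifted pair these idempotents are simultaneously triangularizable, and the recursion can be read off their diagonals. The same argument proves Duval's conjecture that matroid pairs related by a strong map are Laplacian integral and satisfy the recursion.

## 1. Introduction

Let $E$ be a finite linearly ordered set, and let $\Phi\subseteq 2^E$ be a family of sets, called *faces*. Write $F+v$ and $F-v$ for adding and removing an element. Let $C_k=C_k(\Phi)$ be the real vector space with basis $\{[F]:F\in\Phi,\ |F|=k\}$, and put $C(\Phi)=\bigoplus_k C_k$. For $v\in E$ define

$$
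\delta_v[F]=\begin{cases}(-1)^{|\{u\in F\,:\,u<v\}|}\,[F+v]&\text{if } v\notin F \text{ and } F+v\in\Phi,\\ 0&\text{otherwise.}\end{cases}
$$

The coboundary, boundary and Laplacian are

$$\delta=\sum_v\delta_v,\qquad \partial=\delta^{\mathsf T},\qquad L=\partial\delta+\delta\partial .$$

Let $s_k(\Phi)$ be the multiset of eigenvalues of $L$ on $C_k$, and put

$$S_\Phi=\sum_k t^k\sum_{\lambda\in s_k(\Phi)}q^\lambda .$$

The family $\Phi$ is *convex* (an "interval" in [3]) if $F\subseteq G\subseteq H$ and $F,H\in\Phi$ imply $G\in\Phi$. In that case $\partial^2=0$, by the usual cancellation. Every difference $\Delta\setminus\Delta'$ of simplicial complexes is convex.

For $e\in E$, call two faces $F$ and $F+e$ of $\Phi$ *matched*. The deletion, contraction and reduction of $\Phi$ are

$$
\Phi-e=\{F\in\Phi:e\notin F\},\qquad \Phi/e=\{F-e: e\in F\in\Phi\},\qquad \Phi\|e=\{\text{unmatched faces}\}.
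$$

We regard the first two as families on $E-e$. We say that $\Phi$ satisfies the *spectral recursion* if, for every $e\in E$,

$$S_\Phi=q\,S_{\Phi-e}+qt\,S_{\Phi/e}+(1-q)\,S_{\Phi\|e}.\tag{1}$$

A simplicial complex, possibly without faces, is *shifted* if replacing a vertex of a face by a smaller vertex outside that face always gives a face. A *shifted pair* is a difference $\Delta\setminus\Delta'$ of two shifted complexes on the same ordered set $E$. The main theorem is the following.

**Theorem A** (Duval [3, Theorem 5.12]). *Every shifted pair satisfies the spectral recursion.*

Write $\mathcal I(N)$ for the complex of independent sets of a matroid $N$. As in [3], matroids $N,N'$ on $E$ are related by a *strong map* if $N=M\backslash A$ and $N'=M/A$ for some matroid $M$ on $E\sqcup A$.

**Theorem B.** *The following families have integer Laplacian eigenvalues and satisfy the spectral recursion:*

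*(a) $\mathcal I(N)$, for any matroid $N$;*

*(b) $\mathcal I(N)\setminus\mathcal I(N')$, for any strong map $N\to N'$.*

### Previous results

Laplacian integrality was proved for matroids by Kook, Reiner and Stanton [8], for shifted complexes by Duval and Reiner [5], and for shifted pairs by Duval [2]. Building on a recursion of Kook [7], Duval [2] proved (1) for matroids and for shifted complexes, by two different arguments. In [3] he proved Theorem A and the case $|A|=1$ of Theorem B(b), and he conjectured the general case [3, Theorem 6.2 and Conjecture 6.3].

The proof in [3] is the only proof of Theorem A that I know of. It controls zero eigenvalues through the Hodge theorem and a long exact sequence. It then shows that (1) is preserved by direct sums, joins and skeleta. Finally it cuts a shifted pair into pieces with two layers, trims each piece, and realizes the result as a skeleton of a cone over a new shifted pair.

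### What is new

Sections 2 and 3 give a complete proof of Theorem A from the definitions. It uses only $2\times2$ block matrices and invariant subspaces. It needs no Hodge theorem, closure theorems, auxiliary shifted pairs or eigenvalue formulas.

Section 4 proves Theorem B by the same method. To my knowledge, part (b) is new when the ranks differ by more than one. Section 5 gives a short proof of the remaining main result of [3], on skeleta, which is not needed for Theorems A and B.

Some ingredients have precedents. The operator $P$ below is Forman's discrete gradient flow [6] for the matching $F\leftrightarrow F+e$, and the link between this matching and reduction is noted in [3]. Induction on the least vertex is standard for shifted complexes [5], and sorting independent sets by closure comes from [8]. Weighted Laplacians of matroids and shifted complexes, which also separate the contributions of the vertices, appear in [1, 4].

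## 2. The Laplacian as a sum of idempotents

Let $\Phi$ be convex, and put

$$K_v=\partial\delta_v+\delta_v\partial\qquad(v\in E).$$

These operators preserve each $C_k$, and

$$L=\sum_v K_v,\qquad K_v\partial=\partial\delta_v\partial=\partial K_v.\tag{2}$$

Fix $e\in E$. Orient each face containing $e$ by listing $e$ first; this only changes the signs of some basis vectors. Then $C_k(\Phi)=C_k(\Phi-e)\oplus C_{k-1}(\Phi/e)$. Mark the operators of $\Phi-e$ with one prime and those of $\Phi/e$ with two. For $v\ne e$ we have

$$
\partial=\begin{pmatrix}\partial'&J\\0&-\partial''\end{pmatrix},\qquad
\delta_v=\begin{pmatrix}\delta_v'&0\\0&-\delta_v''\end{pmatrix},\qquad
\delta_e=\begin{pmatrix}0&0\\J^{\mathsf T}&0\end{pmatrix},
$$

where, for $G\in\Phi/e$, we set $J[G]=[G]$ if $G\in\Phi-e$ and $J[G]=0$ otherwise. Multiplying out gives

$$
K_v=\begin{pmatrix}K_v'&*\\0&K_v''\end{pmatrix}\quad(v\neq e),\qquad
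K_e=\begin{pmatrix}JJ^{\mathsf T}&0\\J^{\mathsf T}\partial'-\partial''J^{\mathsf T}&J^{\mathsf T}J\end{pmatrix}.\tag{3}
$$

Since $J^{\mathsf T}JJ^{\mathsf T}=J^{\mathsf T}$, we have $\delta_e\partial\delta_e=\delta_e$. Together with $\delta_e^2=\partial^2=0$, this gives $K_e^2=K_e$. So $P=I-K_e$ is an idempotent that commutes with $\partial$.

**Lemma 1.** *With all operators restricted to $C_k$:*

*(a) the eigenvalues of $L-K_e$ are $s_k(\Phi-e)$ together with $s_{k-1}(\Phi/e)$;*

*(b) the eigenvalues of $PLP$ are $s_k(\Phi\|e)$ together with $\operatorname{tr}K_e$ zeros.*

*Proof.* Part (a) follows by summing (3) over $v\ne e$.

For (b), call a block lower triangular matrix $X$ *lower*, and let $X^\circ$ be its block diagonal part. On lower matrices, $X\mapsto X^\circ$ respects sums and products.

By (3), $K_e$ is lower and $K_e^\circ$ is the coordinate projection onto the matched faces. So $\operatorname{tr}K_e$ counts the matched faces of size $k$. Also $P=Q+T$, where $Q$ is the coordinate projection onto $C(\Phi\|e)$ and $T$ is zero outside the lower left block.

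Write $\partial=D+\delta_e^{\mathsf T}$, with $D$ block diagonal. Since $\delta_e$ involves only matched faces, $Q\delta_e=\delta_eQ=0$. Hence

$$P\partial P=PDP+T\delta_e^{\mathsf T}T,\qquad P\delta P=PD^{\mathsf T}P+T\delta_eT.$$

The last term of each equation is zero outside the lower left block. So both matrices are lower, and

$$(P\partial P)^\circ=QDQ=Q\partial Q,\qquad (P\delta P)^\circ=QD^{\mathsf T}Q=Q\delta Q.\tag{4}$$

These are the boundary and coboundary of $\Phi\|e$, extended by zero on the matched faces. Because $P$ is an idempotent commuting with $\partial$,

$$PLP=(P\partial P)(P\delta P)+(P\delta P)(P\partial P).$$

Thus $PLP$ is lower, and $(PLP)^\circ$ is the Laplacian of $\Phi\|e$ extended by zero on the matched faces. A block triangular matrix has the same eigenvalues as its block diagonal part. ∎

Call $\Phi$ *triangular* if each $C_k$ has a basis in which all the $K_v$ are upper triangular.

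**Proposition 2.** *A triangular convex family has integer Laplacian eigenvalues and satisfies the spectral recursion.*

*Proof.* Fix $e$ and $k$. In such a basis of $C_k$, let $\lambda_i$ and $\varepsilon_i$ be the diagonal entries of $L$ and $K_e$. Each $K_v$ is idempotent, so its diagonal entries are $0$ or $1$. Hence $\varepsilon_i\in\{0,1\}$ and $\lambda_i\in\mathbb Z$.

The $\lambda_i$ form $s_k(\Phi)$. By Lemma 1(a), the $\lambda_i-\varepsilon_i$ form $s_k(\Phi-e)$ together with $s_{k-1}(\Phi/e)$. The diagonal entries of $PLP$ are $(1-\varepsilon_i)\lambda_i$, and exactly $\operatorname{tr}K_e$ of the $\varepsilon_i$ equal $1$. So by Lemma 1(b), the $\lambda_i$ with $\varepsilon_i=0$ form $s_k(\Phi\|e)$.

For both values of $\varepsilon_i$,

$$q^{\lambda_i}=q\cdot q^{\lambda_i-\varepsilon_i}+(1-q)(1-\varepsilon_i)\,q^{\lambda_i}.$$

Summing over $i$ gives the coefficient of $t^k$ in (1). ∎

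## 3. Shifted pairs

We use one elementary fact. If $W\subseteq U$ is invariant under a set of operators, then they are simultaneously triangularizable on $U$ if and only if they are so on both $W$ and $U/W$. (Intersect a complete invariant flag with $W$, and project it to $U/W$. Conversely, concatenate the two flags.)

Call a space *triangular* if the $K_v$, $v\in E$, act on it and are simultaneously triangularizable there. Let $B_k=\partial C_{k+1}$ and $Z_k=C_k\cap\ker\partial$. By (2), both are invariant under all the $K_v$.

**Lemma 3.** *Let $\Phi$ be convex.*

*(a) If every $B_k$ is triangular, then $\Phi$ is triangular.*

*(b) If $\Phi-e$ and $\Phi/e$ are triangular, then so is every invariant subspace $W\subseteq C_k$ on which $K_e$ is the identity.*

*Proof.* (a) Consider $B_k\subseteq Z_k\subseteq C_k$. Each $K_v$ is zero on $Z_k/B_k$, because $K_vz=\partial\delta_vz$ for $z\in Z_k$. By (2), the isomorphism $\partial:C_k/Z_k\to B_{k-1}$ commutes with every $K_v$. So all three factors are triangular.

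(b) By (3), the $K_v$ with $v\ne e$ are simultaneously triangularizable on $C_k$, and hence on $W$. The identity is triangular in every basis. ∎

**Proof of Theorem A.** By Proposition 2, it suffices to show that a shifted pair $\Phi=\Delta\setminus\Delta'$ is triangular. We use induction on $|E|$, the case $E=\emptyset$ being trivial.

Let $e=\min E$. Deletion and contraction preserve shifted complexes, so $\Phi-e=(\Delta-e)\setminus(\Delta'-e)$ and $\Phi/e=(\Delta/e)\setminus(\Delta'/e)$ are triangular by induction. By Lemma 3, it remains to show that $K_e$ is the identity on every $B_k$. By (2), this means

$$\partial\delta_e\partial=\partial.\tag{5}$$

For the full simplex $2^E$ we have $J=I$ and $\partial'=\partial''$. So $K_e=I$ by (3), and (5) holds there.

For $F,G\in\Phi$, the coefficient of $[G]$ in $\partial\delta_e\partial[F]$ is a signed count of the walks

$$F\ \supset\ X\ \subset\ X+e\ \supset\ G$$

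that stay in $\Phi$ and change one vertex at each step. But every such walk from $F$ to $G$ in $2^E$ stays in $\Phi$:

- The set $X+e$ equals $F$, or arises from $F$ by replacing a vertex with $e$. Since $F\in\Delta$, we get $X+e\in\Delta$, and hence $X\in\Delta$.
- The set $G$ equals $X$, or arises from $X$ by replacing a vertex with $e$. Since $G\notin\Delta'$, we get $X\notin\Delta'$, and hence $X+e\notin\Delta'$.

So each side of (5) has the same $(G,F)$ entry for $\Phi$ as for $2^E$. This proves (5). ∎

## 4. Matroids and strong maps

**Proof of Theorem B.** By Proposition 2, it suffices to show that each family $\Phi$ of type (a) or (b) is triangular. We treat (a) first and then (b), in each case by induction on $|E|$. The case $E=\emptyset$ and the empty family are trivial.

For every $e$, the families $\Phi-e$ and $\Phi/e$ are triangular, for the following reasons. In case (a), each is a matroid complex or is empty. In case (b), $\Phi-e$ is the pair defined by $M\backslash e$ and $A$. The family $\Phi/e$ is empty if $e$ is a loop of $N$, is $\mathcal I(N/e)$ if $e$ is a loop of $N'$ only, and is otherwise the pair defined by $M/e$ and $A$.

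Let $\operatorname{cl}$ and $r$ denote the closure operator and the rank of $N$ in case (a), and of $N'$ in case (b). In both cases $\operatorname{cl}_N X\subseteq\operatorname{cl}X$ for all $X\subseteq E$.

*Step 1: if $[G]$ occurs in $K_v[F]$, then $\operatorname{cl}G=\operatorname{cl}F$.* We may assume $G\ne F$, so that $G=F-u+v$ with $u\in F$ and $v\notin F$. The coefficient has two possible contributions, through $F\cup G$ and through $F\cap G$. They cancel if both sets are faces, since $K_v=I$ for $2^E$. So one of the two sets is not a face.

- If $F\cup G\notin\Phi$, then $F\cup G$ is dependent in $N$, while $F$ and $G$ are independent. So $\operatorname{cl}_NF=\operatorname{cl}_NG$, and hence $\operatorname{cl}F=\operatorname{cl}G$.
- If $F\cap G\notin\Phi$, then we are in case (b), and $F\cap G$ is independent in $N'$, while $F$ and $G$ are dependent. So $\operatorname{cl}F=\operatorname{cl}(F\cap G)=\operatorname{cl}G$.

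*Step 2: if no face of size $k$ has closure $E$, then $B_k$ is triangular.* For a flat $V\neq E$, let $W_V$ be the span of the faces of size $k$ with closure $V$. These subspaces are invariant by Step 1, and $C_k$ is their direct sum.

Choose $e\notin V$, and let $[F]\in W_V$. Since $e\notin\operatorname{cl}_NF$, we have $F+e\in\Phi$. So $[F]$ has coefficient $1$ in $K_e[F]$. Any other face occurring in $K_e[F]$ would contain $e$ and have closure $V$, which is impossible. Thus $K_e$ is the identity on $W_V$, and $W_V$ is triangular by Lemma 3(b). Hence $C_k$ and its invariant subspace $B_k$ are triangular.

*Step 3: every $B_k$ is triangular.* In case (a), Step 2 applies for $k<r$, and $B_k=0$ for $k\ge r$.

In case (b), Step 2 applies for $k\le r$, because a face of size $k$ has rank less than $k$ in $N'$. For $k>r$, all sets of size $k$ or $k+1$ are dependent in $N'$, so $\Phi$ and $\mathcal I(N)$ have the same faces of these two sizes. They therefore have the same space $B_k$, with the same operators $K_v|_{B_k}=\partial\delta_v|_{B_k}$. This space is triangular by case (a).

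Lemma 3(a) completes the proof. ∎

## 5. Skeleta

A *skeleton* of $\Phi$ is a family $\{F\in\Phi:i\le|F|\le j\}$. The proof below condenses Duval's idea of separating pairs of consecutive layers.

**Theorem C** (Duval [3, Theorem 4.7]). *If a convex family $\Phi$ satisfies (1) for a given $e$, then so does each of its skeleta.*

*Proof.* Let $\Psi$ be a family with $\partial^2=0$. This includes $\Phi\|e$, by (4) and $(P\partial P)^2=0$. Put $f_\Psi=\sum_{F\in\Psi}t^{|F|}$ and $u_k(\Psi)=\sum_\lambda(q^\lambda-1)$, where $\lambda$ runs over the eigenvalues of $\delta\partial$ on $C_k(\Psi)$. Zero rows and columns of the matrix $\partial:C_k\to C_{k-1}$ do not affect $u_k$.

The symmetric operators $\delta\partial$ and $\partial\delta$ annihilate each other. Also, $\delta\partial$ on $C_k$ has the same nonzero eigenvalues as $\partial\delta$ on $C_{k-1}$. Therefore

$$S_\Psi=f_\Psi+(1+t)\sum_{k\ge1}t^{k-1}u_k(\Psi).$$

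Let $m_k$ be the number of matched pairs of sizes $k-1$ and $k$ in $\Phi$. Then

$$f_\Phi=f_{\Phi-e}+tf_{\Phi/e}=f_{\Phi\|e}+(1+t)\sum_{k\geq 1} t^{k-1}m_k.$$

So the two sides of (1) differ by $(1+t)\sum_{k\ge1}t^{k-1}R_k$, where

$$R_k=u_k(\Phi)-q\,u_k(\Phi-e)-q\,u_{k-1}(\Phi/e)+(1-q)\bigl(m_k-u_k(\Phi\|e)\bigr).$$

Thus (1) holds if and only if every $R_k$ vanishes.

We claim that $R_k$ depends only on the faces of sizes $k-1$ and $k$. This is clear for every term except $u_k(\Phi\|e)$. For that term, take faces $G\subset F$ of these sizes.

- If $F=G+e$, then both are matched.
- If $e\notin F$, then both are unmatched exactly when $G+e\notin\Phi$, since $F+e\in\Phi$ forces $G+e\in\Phi$.
- If $e\in G$, then both are unmatched exactly when $F-e\notin\Phi$, since $G-e\in\Phi$ forces $F-e\in\Phi$.

So these two layers determine the nonzero entries of the relevant boundary matrix of $\Phi\|e$, which proves the claim.

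Finally, $R_k=0$ if either layer is empty. Passing to a skeleton therefore either leaves $R_k$ unchanged or replaces it by $0$. ∎
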